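\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}

\title[The non-reduced Brian\c con--Skoda theorem]{A short proof of the Brian\c con--Skoda theorem\\ for non-reduced analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sznajdman's Brian\c con--Skoda theorem for non-reduced analytic spaces from textbook facts alone. All instances of the problem are collected in one algebra over the ring of convergent power series. Lagrange interpolation and the maximum principle show that this algebra is flat, and flatness reduces the theorem to Taylor's formula. The proof uses no currents and no resolution of singularities. It does not assume the classical Brian\c con--Skoda theorem, Huneke's uniform theorems, or the existence of Noetherian operators.
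\end{abstract}

\maketitle

\section{Introduction}

Let $\cO=\C\{z_1,\dots,z_n\}$, with maximal ideal $\fm$. For an ideal $\fa=(a_1,\dots,a_m)$ put $|\fa|=(\sum|a_i|^2)^{1/2}$. If $V$ is a germ of an analytic set, ``$u\lesssim v$ on $V$'' means that $u\le Cv$ on a neighbourhood of $0$ in $V$. The constant and the neighbourhood may depend on all the data, so the choice of generators does not matter. Only exponents are required to be uniform.

\begin{theorem}[Sznajdman {\cite[Theorem 1.2]{Sz}}]\label{main}
Let $J\subset\fm$ be an ideal of pure dimension, that is, all its associated primes have the same dimension. Let $X=V(J)$. There are an integer $N$ and holomorphic differential operators $L_1,\dots,L_M$ with $L_j(J)\subset\sqrt J$ such that, for all ideals $\fa\subset\cO$, all $r\ge1$ and all $\phi\in\cO$,
\[
|L_j\phi|\lesssim|\fa|^{N+r-1}\ \text{ on $X$ for }1\le j\le M
\quad\Longrightarrow\quad \phi\in\fa^r+J .
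\]
\end{theorem}

Operators with $L(J)\subset\sqrt J$ are called \emph{Noetherian}. They induce maps $\cO/J\to\cO/\sqrt J$, so this is the statement of \cite{Sz} for the space with local ring $\cO/J$, written in an embedding.

\subsection*{Previous proofs}
The case $J=0$ is due to Brian\c con and Skoda \cite{BS}. The reduced case is Huneke's uniform Brian\c con--Skoda theorem \cite[Theorem 4.13]{Hu}, proved together with his uniform Artin--Rees theorem \cite[Theorem 4.12]{Hu}. Residue-current proofs of these two theorems are in \cite{ASS,Sz2}. Ma, McDonald, R.G.\ and Schwede \cite{MMRS} extended both to quasi-excellent rings of finite dimension, by combining a derived Brian\c con--Skoda theorem with Huneke's argument.

We know of two approaches to the non-reduced theorem. Sznajdman's proof, made global by Andersson \cite{An}, uses residue currents of free resolutions, the structure theory of Coleff--Herrera and almost semi-meromorphic currents, Hironaka's theorem and the classical Brian\c con--Skoda theorem. Cid-Ruiz and Jeffries \cite{CJ} gave a much shorter argument for the analogous statement for algebras essentially of finite type over a field. It takes as input both of Huneke's theorems, hence the whole reduced case, and the existence of Noetherian operators describing a primary ideal.

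\subsection*{What is new}
We give a complete proof of Theorem \ref{main} that needs none of these inputs. We form an $\cO$-algebra $E$ in which membership up to a bounded loss of exponent becomes ordinary ideal membership. The new step is a direct proof that $E$ is flat (Proposition \ref{flat}). Flatness can be tested at one prime $P$ at a time. There a suitable Jacobian is a unit, so the singularities of $V(P)$ play no role and two elementary estimates suffice. Flatness in turn reduces the theorem to the generic points of $X$, where it is linear algebra.

The same argument gives a version with embedded primes, and both of Huneke's theorems for analytic local rings (Section \ref{complements}). We do not compute $N$, and we do not treat the explicit exponents that \cite[Section 5]{Sz} obtains in a special case.

\subsection*{Borrowed ideas}
That a Jacobian is a uniform Brian\c con--Skoda multiplier goes back to Lipman and Sathaye \cite{LS} and is central in \cite{Hu}. Lemma \ref{jac} is a case of this. We prove it by Lagrange--Kronecker interpolation, in the spirit of the residue argument behind \cite{LT}. Lemma \ref{div} uses the reflection trick from the proof of the Malgrange--Ehrenpreis theorem \cite[Chapter 8]{Ru}. Expressing uniform bounds as flatness of a large ring is an idea of van den Dries and Schmidt \cite{DS}, and testing flatness on residue fields is standard; see \cite{CIM}. The construction of Noetherian operators from Taylor expansions is classical \cite{Pa,Ob}. That a uniform Artin--Rees property is the key to the non-reduced case was observed in \cite{CJ}. We prove all that we use of these ideas.

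\subsection*{Textbook facts}
We use Weierstrass division, primary decomposition, Krull's intersection theorem, the Koszul complex, the finite global dimension of $\cO$, and the following four facts. For the first three see \cite{De,GR}; the last is \cite[Theorem 14.14]{Ma}.

\begin{enumerate}
\item[(F1)] (Local parametrization.) If $P\subset\cO$ is a prime of height $p$, there are linear coordinates $(x,w)\in\C^{n-p}\times\C^p$ such that $\cO/P$ is a finite extension of $\C\{x\}$. The minimal polynomial of each $w_i$ is a Weierstrass polynomial $g_i(x,w_i)\in P$.
\item[(F2)] (Finite maps are branched coverings.) Let $V$ be a germ of pure dimension $d$, and $S$ a nowhere dense analytic subgerm containing its singular locus. Let $a\colon V\to\C^d$ be holomorphic with $a^{-1}(0)=\{0\}$. There are arbitrarily small representatives $a\colon V\to U$, with $U$ a ball about $0$, and a nowhere dense analytic set $B\subset U$, such that $V'=V\setminus a^{-1}(B)$ is dense in $V$ and disjoint from $S$, and $a\colon V'\to U\setminus B$ is a finite, locally biholomorphic covering.
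\item[(F3)] A square integrable holomorphic function on the complement of a nowhere dense analytic subset of a domain extends holomorphically to the domain.
\item[(F4)] In a Noetherian local ring of dimension $d$ with infinite residue field, an ideal $\fa$ primary to the maximal ideal contains elements $a_1,\dots,a_d$ with $\fa^{k+1}=(a_1,\dots,a_d)\fa^k$ for some $k$.
\end{enumerate}

Theorem \ref{main} is trivial for $\fa=\cO$, so from now on $\fa$ denotes an ideal contained in $\fm$. We put $\fa^s=\cO$ for $s\le0$.

\section{Two estimates}\label{estimates}

Write $z=(x,w)\in\C^d\times\C^j$, where $d+j=n$. For $1\le i\le j$ let $g_i(x,w_i)$ be a Weierstrass polynomial in $w_i$ whose discriminant is not identically zero. Put
\[
g=(g_1,\dots,g_j),\qquad V=\{g=0\},\qquad
\delta=\det\frac{\partial g}{\partial w}=\prod_{i=1}^j\frac{\partial g_i}{\partial w_i}.
\]
If $j=0$, then $V=\C^n$ and $\delta=1$. The germ $V$ is defined by $j$ equations and is finite over $\C^d$, so it has pure dimension $d$. The set $S=V\cap\{\delta=0\}$ lies over the zeros of the discriminants, so it is nowhere dense in $V$. Off $S$, the set $V$ is a manifold with local coordinates $x$.

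Every germ that vanishes on $V$ lies in $(g)$. Indeed, its remainder after Weierstrass division by $g_1,\dots,g_j$ is a polynomial in $w$ of degree less than $\deg g_i$ in each $w_i$. For generic small $x$ this polynomial vanishes on a product of sets of sizes $\deg g_1,\dots,\deg g_j$, so it is zero.

\begin{lemma}\label{jac}
Let $s\ge1$. If $|\phi|\lesssim|\fa|^{s+n}$ on $V$, then $\delta\phi\in\fa^s+(g)$.
\end{lemma}

\begin{proof}
If $d=0$, then $V=\{0\}$ and $\phi(0)=0$, so $\phi\in(g)$. Let $d\ge1$. By Krull's theorem it suffices to treat the ideals $\fa+\fm^k$, so we may assume that $\fa$ is $\fm$-primary. Applying (F4) to $\cO/(g)$, we find a tuple $a=(a_1,\dots,a_d)$ in $\fa$ with $|\fa|\lesssim|a|$ on $V$. In particular, $a$ vanishes on $V$ only at $0$. Take a ball $\Omega$ about $0\in\C^n$ such that $a,g,\phi$ are holomorphic near $\overline\Omega$. Take $a\colon V\to U$, $B$ and $V'$ as in (F2), with $V\subset\Omega$ and $|\phi|\le C|a|^{s+n}$ on $V$.

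Let $\gamma$ be the Jacobian determinant of $a|_{V'}$ in the coordinates $x$; it has no zeros. The map $F=(a,g)\colon\Omega\to\C^n$ satisfies
\[
\det F'=\det(g_w)\det(a_x-a_wg_w^{-1}g_x)=\delta\gamma\quad\text{on }V'.
\]
Put $H(z,\zeta)=\int_0^1F'(\zeta+t(z-\zeta))\,dt$, so that $F(z)-F(\zeta)=H(z,\zeta)(z-\zeta)$. If $z,\zeta\in V'$ and $a(z)=a(\zeta)$, then $\det H(z,\zeta)$ is $0$ for $z\ne\zeta$ and is $\delta(z)\gamma(z)$ for $z=\zeta$. Hence the holomorphic function
\[
\Psi(z,y)=\sum_{\zeta\in V',\ a(\zeta)=y}\frac{\det H(z,\zeta)}{\gamma(\zeta)}\,\phi(\zeta),
\qquad (z,y)\in\Omega\times(U\setminus B),
\]
satisfies
\begin{equation}\label{interp}
\Psi(z,a(z))=\delta(z)\phi(z)\qquad(z\in V').
\end{equation}

Let $dv$ denote Lebesgue measure. The bound on $\phi$ and the change of variables $dv(y)=|\gamma|^2dv(x)$ give, with $C'$ independent of $z\in\Omega$,
\begin{equation}\label{L2}
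\int_{U\setminus B}\frac{|\Psi(z,y)|^2}{|y|^{2(s+n)}}\,dv(y)
\le C'\int_{U\setminus B}\sum_{a(\zeta)=y}\frac{dv(y)}{|\gamma(\zeta)|^{2}}
=C'\int_{V'}dv(x)<\infty .
\end{equation}
The last integral is finite because $x\colon V'\to\C^d$ is bounded and at most $(\prod\deg g_i)$-to-one. By (F3), $\Psi$ extends holomorphically to $\Omega\times U$. If $\Psi(z,\cdot)$ has order $\nu$ at $y=0$, then \eqref{L2} in polar coordinates forces $\nu>s+n-d\ge s$. Thus $\Psi\in(y_1,\dots,y_d)^s\,\C\{z,y\}$, and so $\Psi(z,a(z))\in\fa^s$. By \eqref{interp} and continuity, $\delta\phi-\Psi(z,a(z))$ vanishes on $V$, so it lies in $(g)$.
\end{proof}

\begin{lemma}\label{div}
Suppose that $g$ does not depend on the coordinate $z_i$. Let $h$ be a Weierstrass polynomial of degree $e$ in $z_i$, and let $s\ge1$. If $|h\phi|\lesssim|\fa|^{s+e}$ on $V$, then $|\phi|\lesssim|\fa|^s$ on $V$.
\end{lemma}

\begin{proof}
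Let $\xi$ be the $i$th unit vector. Take $z\in V$ near $0$ and a small $\rho>|\fa|(z)$. The disc $\{z+t\xi:|t|\le\rho\}$ lies in $V$. Since $|\fa|$ is Lipschitz, on this disc $|\fa|\le C\rho$ and hence $|h\phi|\le C'\rho^{s+e}$, with constants independent of $z$ and $\rho$. Write
\[
h(z+t\xi)=\prod_{\nu=1}^e(t-\tau_\nu),\qquad
h^*(t)=\prod_{\nu=1}^e(\rho-\bar\tau_\nu t/\rho).
\]
These two polynomials have the same modulus on $|t|=\rho$. The maximum principle for $h^*(t)\phi(z+t\xi)$ gives $\rho^e|\phi(z)|\le C'\rho^{s+e}$. Divide by $\rho^e$ and let $\rho$ decrease to $|\fa|(z)$.
\end{proof}

\subsection*{Data attached to a prime}
Given a prime $P$ of height $p$, choose $(x,w)$ and $g_1,\dots,g_p$ by (F1). As $g_i$ is a minimal polynomial, its discriminant is nonzero and $\partial g_i/\partial w_i\notin P$. For each $0\le j\le p$ this section applies to $g_1,\dots,g_j$, if we count $w_{j+1},\dots,w_p$ among the variables $x$. Write $V_j$ and $\delta_j$ for the corresponding $V$ and $\delta$. Then $\delta_j\notin P$.

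By dimension, $V(P)$ is an irreducible component of $V_p$. Choose $b\in\cO\setminus P$ vanishing on all the other components. Then $bP$ vanishes on $V_p$, so
\begin{equation}\label{param}
P\cO_P=(g_1,\dots,g_p)\cO_P .
\end{equation}
We write $K_P=\cO_P/P\cO_P$ for the residue field.

\section{A flat algebra}\label{algebra}

Let $(\fa_\lambda,s_\lambda)_{\lambda\in\Lambda}$ be any family of ideals $\fa_\lambda\subset\fm$ and integers $s_\lambda$. In the product ring $\cO^\Lambda$ consider the ideal
\[
\fn=\{(f_\lambda):\ \text{there is $c\ge0$ with } f_\lambda\in\fa_\lambda^{s_\lambda-c}\text{ for all }\lambda\},
\]
and put $E=\cO^\Lambda/\fn$. Every ideal $I\subset\cO$ is finitely generated, so $I\cO^\Lambda=I^\Lambda$. Therefore
\begin{equation}\label{member}
[(f_\lambda)]\in IE
\iff \text{there is $c\ge0$ with } f_\lambda\in\fa_\lambda^{s_\lambda-c}+I\text{ for all }\lambda .
\end{equation}
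A partial derivative maps $\fa^s$ into $\fa^{s-1}$, so it preserves $\fn$. Thus holomorphic differential operators act componentwise on $E$, and by the quotient rule on its localizations $E_P=E\otimes_\cO\cO_P$.

\begin{proposition}\label{flat}
$E$ is a flat $\cO$-module.
\end{proposition}

\begin{proof}
Fix a prime $P$ with its attached data. We claim that for $0\le j<p$, multiplication by $g_{j+1}$ is injective on $E_P/(g_1,\dots,g_j)E_P$. Suppose that $f=[(f_\lambda)]\in E$ and $g_{j+1}f\in(g_1,\dots,g_j)E$. By \eqref{member} there is $c$ with
\[
g_{j+1}f_\lambda\in\fa_\lambda^{s_\lambda-c}+(g_1,\dots,g_j)\quad\text{for all }\lambda.
\]
Let $e=\deg g_{j+1}$, and suppose that $s_\lambda>c+e+n$. Then $|g_{j+1}f_\lambda|\lesssim|\fa_\lambda|^{s_\lambda-c}$ on $V_j$. Since $g_1,\dots,g_j$ do not depend on $w_{j+1}$, Lemma \ref{div} gives $|f_\lambda|\lesssim|\fa_\lambda|^{s_\lambda-c-e}$ on $V_j$. Lemma \ref{jac} now gives
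\[
\delta_jf_\lambda\in\fa_\lambda^{s_\lambda-c-e-n}+(g_1,\dots,g_j).
\]
This is trivially true for the remaining $\lambda$, so $\delta_jf\in(g_1,\dots,g_j)E$. Thus the kernel of $g_{j+1}$ on $E/(g_1,\dots,g_j)E$ is killed by $\delta_j\notin P$, and the claim follows.

By \eqref{param}, $g_1,\dots,g_p$ is a regular system of parameters of $\cO_P$, so its Koszul complex over $\cO_P$ is a flat resolution of $K_P$. By the claim, this complex stays exact in positive degrees after tensoring with $E$. Hence
\[
\Tor_i^\cO(E,K_P)=0\quad\text{for all $i\ge1$ and all primes $P$.}
\]

We deduce by descending induction that $\Tor_i^\cO(E,-)=0$ for all $i\ge1$. This holds for $i>n$, since $\cO$ has global dimension $n$. If it holds for $i+1$, the inclusion $\cO/P\subset K_P$ induces an injection $\Tor_i^\cO(E,\cO/P)\to\Tor_i^\cO(E,K_P)=0$. Every finitely generated module has a finite filtration with quotients of the form $\cO/P$, and Tor commutes with direct limits. So it holds for $i$.
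\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{taylor}
Let $\fq\subset\cO$ be a $P$-primary ideal. There are finitely many holomorphic differential operators $D_j$ with $D_j(\fq)\subset P$ such that, for every algebra $E$ as in Section \ref{algebra} and every $\Phi\in E_P$,
\[
D_j\Phi\in PE_P\ \text{ for all } j\quad\Longrightarrow\quad\Phi\in\fq E_P .
\]
\end{lemma}

\begin{proof}
Take the data attached to $P$, and $k\ge1$ with $P^k\subset\fq$. Let $A$ be $\cO_P$ or $E_P$, and let a bar denote reduction modulo $PA$. By Leibniz' rule, the Taylor map
\[
T\colon A\to\bar A[t_1,\dots,t_p]/(t)^k,\qquad
Tf=\sum_{|\alpha|<k}\overline{\partial_w^\alpha f}\;\frac{t^\alpha}{\alpha!},
\]
is a ring homomorphism. We have $Tg_i\equiv u_it_i$ modulo $(t)^2$, where $u_i=\overline{\partial g_i/\partial w_i}$ is a unit. By \eqref{param}, the elements of $P^lA$ are the sums $\sum_{|\alpha|=l}f_\alpha g^\alpha$ with $f_\alpha\in A$. The map $T$ sends such a sum to $\sum\bar f_\alpha u^\alpha t^\alpha$ modulo $(t)^{l+1}$. So $T$ induces bijections $P^lA/P^{l+1}A\to(t)^l/(t)^{l+1}$ for $l<k$. It follows that $T$ is onto, with kernel $P^kA\subset\fq A$.

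In particular $W=T(\fq\cO_P)$ is an ideal of the finite-dimensional $K_P$-algebra $K_P[t]/(t)^k$, and $T(\fq E_P)$ is the ideal generated by $W$, namely $\bar E_P\otimes_{K_P}W$. Hence
\[
\Phi\in\fq E_P\iff T\Phi\in\bar E_P\otimes_{K_P}W .
\]
Describe $W$ by finitely many linear equations $\sum_\alpha c_{j\alpha}v_\alpha=0$ on the coefficients of $\sum v_\alpha t^\alpha$. After clearing denominators, the $c_{j\alpha}\in K_P$ are represented by elements of $\cO$. Since $K_P$ is a field, the same equations describe $\bar E_P\otimes_{K_P}W$. So the operators $D_j=\sum_\alpha c_{j\alpha}\,\partial_w^\alpha/\alpha!$, which do not depend on $E$, have both required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J=\bigcap_i\fq_i$ be a minimal primary decomposition, with $P_i=\sqrt{\fq_i}$. Let $D_{ij}$ be the operators given by Lemma \ref{taylor} for $\fq_i$. As $J$ has no embedded primes, there is $h_i\notin P_i$ lying in every $P_l$ with $l\ne i$. The operators
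\[
L_{ij}=h_iD_{ij}
\]
map $J$ into $\bigcap_lP_l=\sqrt J$. We take them as $L_1,\dots,L_M$.

Let $\Lambda$ be the set of \emph{all} triples $\lambda=(\fa_\lambda,s_\lambda,\phi_\lambda)$, with $\fa_\lambda\subset\fm$, $s_\lambda\ge1$ and $\phi_\lambda\in\cO$, such that
\[
|L_{ij}\phi_\lambda|\lesssim|\fa_\lambda|^{s_\lambda}\ \text{ on } V(P_i)\text{ for all }i,j.
\]
Form the corresponding algebra $E$, and let $\Phi=[(\phi_\lambda)]\in E$.

Fix $i$, and take the data attached to $P=P_i$. Since $b$ vanishes on the other components of $V_p$, we have $|bL_{ij}\phi_\lambda|\lesssim|\fa_\lambda|^{s_\lambda}$ on all of $V_p$. By Lemma \ref{jac},
\[
\delta_p\,b\,h_i\,D_{ij}\phi_\lambda\in\fa_\lambda^{s_\lambda-n}+P_i\quad\text{for all }\lambda .
\]
As $\delta_pbh_i\notin P_i$, this gives $D_{ij}\Phi\in P_iE_{P_i}$ for all $j$. By Lemma \ref{taylor}, the image of $\Phi$ in $E_{P_i}$ lies in $\fq_iE_{P_i}$.

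The map $\cO/J\to\bigoplus_i\cO_{P_i}/\fq_i\cO_{P_i}$ is injective. By Proposition \ref{flat}, so is
\[
E/JE\to\bigoplus_iE_{P_i}/\fq_iE_{P_i}.
\]
Hence $\Phi\in JE$. By \eqref{member}, there is a single $c\ge0$ such that $\phi_\lambda\in\fa_\lambda^{s_\lambda-c}+J$ for all $\lambda\in\Lambda$. Put $N=c+1$. If $\fa$, $r$ and $\phi$ satisfy the hypothesis of the theorem, then $(\fa,c+r,\phi)\in\Lambda$, and so $\phi\in\fa^r+J$.
\end{proof}

\section{By-products}\label{complements}

\subsection*{Embedded primes}
Purity was used only to choose the $h_i$. With $h_i=1$, the same proof gives the following for an arbitrary proper ideal $J=\bigcap\fq_i$. There is $N$ such that, for all $\fa$, $r\ge1$ and $\phi$, if $|D_{ij}\phi|\lesssim|\fa|^{N+r-1}$ on $V(P_i)$ for all $i,j$, then $\phi\in\fa^r+J$.

\subsection*{The reduced case}
If $\fq=P$ in Lemma \ref{taylor}, we can take $k=1$ and the identity as the only operator. So for radical $J$, the condition $|\phi|\lesssim|\fa|^{N+r-1}$ on $X$ implies $\phi\in\fa^r+J$. This is Huneke's uniform Brian\c con--Skoda theorem for analytic local rings.

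\subsection*{Uniform Artin--Rees}
Let $G'\subset G$ be finitely generated $\cO$-modules. Let $\Lambda$ be the set of all triples $(\fa,s,m)$ with $m\in G'\cap\fa^sG$, and form $E$. Since $G$ is finitely presented, $G\otimes E$ is the quotient of $G^\Lambda$ by the families that lie in $\prod_\lambda\fa_\lambda^{s_\lambda-c}G$ for some $c$, and likewise for $G'$. The class of $(m_\lambda)$ in $G'\otimes E$ maps to zero in $G\otimes E$, so it is zero by flatness. Thus there is $c$ with $G'\cap\fa^sG\subset\fa^{s-c}G'$ for all $\fa$ and $s$. This is Huneke's uniform Artin--Rees theorem for analytic local rings.

\end{document}
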